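\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{The optimal box size for uniform stability of viscous Alfv\'en waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible MHD system on the periodic box $Q_L=[-L,L]^3$ near a uniform magnetic field. Viscosity and resistivity are of order $\mu$, and their ratio is arbitrary but fixed. For equal coefficients, Xu and Zhang constructed small solutions up to time $\log L$, and global ones when $L$ exceeds a threshold $L_\mu\ge e^{1/\mu}$. We prove three results.
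\begin{enumerate}
\item {\bf Long-time existence:} localized data of size $\e$ generate solutions on a time interval of length $cL/\e$, with no relation between $L$ and $\mu$.
\item {\bf Global existence:} for the data of Xu and Zhang, the solution is global and uniformly stable once $L\gtrsim\mu^{-2}|\log\mu|^{-4}$. For better localized data, $L\gtrsim\mu^{-1}$ suffices.
\item {\bf Optimality:} the uniform stability estimate fails below either threshold, and it fails beyond the time scale $L/\e$.
\end{enumerate}
The proof follows the waves through arbitrarily many collisions. It combines a periodic interaction potential with local energies on thin frequency shells.
\end{abstract}

\maketitle

\section{Introduction}

A conducting fluid in a strong magnetic field carries two families of Alfv\'en waves, which travel in opposite directions along the field. Only waves of opposite families interact. In the whole space, two localized waves cross once and then separate, so small perturbations are stable however weak the dissipation is.

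In a periodic box of size $L$ the waves meet again after each time interval of length about $L$. Stability then depends on whether dissipation acts before the collisions accumulate. This paper determines how large the box must be for that to happen.

\subsection{Problem formulation and literature review}

On $Q_L$, $L\geq1$, with periodic boundary conditions, consider
\[
\p_tv+v\cdot\na v-\nu\Delta v+\na p=b\cdot\na b,\qquad
\p_tb+v\cdot\na b-\eta\Delta b=b\cdot\na v,\qquad \dive v=\dive b=0 .
\]
We fix $\kappa\ge1$ and assume throughout that
\begin{equation}\label{ratio}
\mu:=\min\{\nu,\eta\}\ge0,\qquad \max\{\nu,\eta\}\le\kappa\mu .
\end{equation}
This includes the ideal system. Put $z_\pm=v\pm(b-e_3)$, $\mu_1=\frac{\nu+\eta}2$ and $\mu_2=\frac{\nu-\eta}2$. The pair $z=(z_+,z_-)$ solves
\begin{equation}\label{MHD}
\p_tz_\pm\mp\p_3z_\pm+z_\mp\cdot\na z_\pm-\mu_1\Delta z_\pm-\mu_2\Delta z_\mp=-\na p,\qquad \dive z_\pm=0,\qquad z|_{t=0}=z_0 .
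\end{equation}
The mean values $\bar z_\pm$ are conserved.

In the whole space, global stability is due to Bardos, Sulem and Sulem \cite{BSS} for the ideal system. For $\nu=\eta$, with smallness independent of $\mu$, it is due to He, Xu and Yu \cite{HXY} and to Cai and Lei \cite{CL}. Wei and Zhang \cite{WZ2} gave a proof by a comparison principle for local energies, which requires only the direction of the field to be unbounded. They also treated $\nu\neq\eta$ when $|\mu_2|/\mu_1$ is small \cite{WZ1}. Jiang, Ren and Zhou \cite{JRZ} recently allowed any $\nu,\eta>0$ and unweighted data on $\R^n$. For a unit background field, their condition requires data of size $O(\mu^{1/2})$.

The large periodic box was studied by Xu and Zhang \cite{XZ}. They take $\nu=\eta$ and data whose weighted energy $\mathcal E^w(0)$ is small independently of $\mu$ and $L$. For $L\ge e^{1/\mu}$ they solve \eqref{MHD} on $[0,\log L]$, and for $L\ge L_\mu$ they continue the solution globally. The choice of $L_\mu$ in their proof requires $\log\log\log L_\mu\gtrsim\mu^{-2}$, and they leave the optimal threshold open. I am not aware of a later improvement.

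\subsection{Difficulties, key observations and strategies}

There are two main difficulties.
\begin{enumerate}
\item[1).] When $L\sim\mu^{-1}$, the waves collide many times before they become small compared with $\mu$. Separation of supports cannot be used.
\item[2).] The term $\mu_2\Delta z_\mp$ converts one family into the other. It is not a small perturbation of $\mu_1\Delta z_\pm$.
\end{enumerate}

{\it (1). Counting collisions by frequency.} A wave of frequency $\la$ survives for a time $(\mu\la^2)^{-1}$. It therefore takes part in about $1+(\mu L\la^2)^{-1}$ collisions. A periodic version of Glimm's interaction potential \cite{Gl} turns this count into a bilinear estimate. A related space-time estimate on the line, in a different norm, is used in \cite{JRZ}.

{\it (2). Thin frequency shells.} On a thin shell $|\xi|\approx\la$, the Laplacian is close to $-\la^2$, even in slowly varying weighted $L^2$ norms. The viscous terms then act as damping at rate $\mu_1\la^2$ and exchange at rate $|\mu_2|\la^2$. Since $\mu_1-|\mu_2|=\mu$, the damping always dominates.

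{\it (3). The cumulative effect of collisions.} When $\mu L\ll\e$, the same potential shows that the vertical integrals of $z_\pm$ follow the ideal planar system on the time scale $L/\e$. That system has solutions with growing gradients.

The idea of transporting the square root of a local energy, and measuring it in $L^1$ along the field, comes from \cite{WZ2}. The nonlinear terms are split by the usual paraproduct and commutator technique \cite{BCD}. Observation (3) is a form of fast averaging \cite{Sch}. On a fixed torus, the planar limit was obtained by Goto and by Ju, Wang and Xu; see the account in \cite[Section 2.3]{JRZ}. The planar flows we use are of the kind introduced in \cite{DM}.

\subsection{The function spaces}

Write $x=(x_h,x_3)$, $\T_L=\R/2L\mathbb Z$ and $\Sigma_a=\T_L^2\times(a,a+1)$. For periodic $f$ define
\[
\|f\|_X=\int_{-L}^L\|f\|_{L^2(\Sigma_a)}\,da .
\]
This norm is translation invariant. Also $\sup_a\|f\|_{L^2(\Sigma_a)}\le\|f\|_X$, because $\Sigma_a$ is covered by $\Sigma_{a-s}$ and $\Sigma_{a+1-s}$ for each $s\in(0,1)$. With the Cauchy--Schwarz inequality this gives
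\begin{equation}\label{X}
\|f\|_{L^1_{x_3}L^2_{x_h}}\le\|f\|_X,\qquad \|f\|_{L^2}\le\|f\|_X\le\sqrt{2L}\,\|f\|_{L^2},\qquad \|\Phi*f\|_X\le\|\Phi\|_{L^1(\R^3)}\|f\|_X .
\end{equation}
Let $P_n$, $n\in\mathbb Z$, be the usual smooth projections to $|\xi|\sim2^n$. They annihilate constants. Set
\[
\|f\|_{B^s_r}=\big\|\big(2^{ns}\|P_nf\|_X\big)_n\big\|_{\ell^r},\qquad B^s=B^s_1,
\]
\[
\cA(f)=\|f\|_{B^1}+\|f\|_{B^{5/2}},\qquad \cM(f)=\|f\|_{B^0}+\|f\|_{B^{1/2}} .
\]
With $\langle x\rangle=(e^2+|x|^2)^{1/2}$, we also use the weighted norms
\[
\cN(f)=\|\log^2\langle x\rangle f\|_{L^2(Q_L)}+\sum_{m=1}^3\|\langle x\rangle\log^2\langle x\rangle\na^mf\|_{L^2(Q_L)},\qquad
\cN_\alpha(f)=\sum_{m=0}^3\|\langle x\rangle^\alpha\na^mf\|_{L^2(Q_L)} .
\]
The energy of \cite{XZ} satisfies $\cN(z_0)^2\lesssim\mathcal E^w(0)$.

\subsection{Main results}

Fix $S\ge3$. We call $z_0$ \emph{admissible} if $z_{\pm,0}\in H^3(Q_L)$ are periodic and divergence free, and $|\bar z_\pm|\le\frac12$. The constants $\e_0,c,C>0$ below depend only on $\kappa$ and $S$.

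\subsubsection{Long-time well-posedness}

\begin{theorem}[Long-time existence]\label{T1}
Let $L\ge1$, $T>0$, and assume \eqref{ratio}. If $z_0$ is admissible and
\[
(1+T/L)\,\cA(z_0)\le\e_0,
\]
then \eqref{MHD} has a unique solution in $C([0,T];H^3)$. For $0\le s\le S$ and $1\le r\le\infty$,
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|z(t)\|_{B^s_r}\le C\|z_0\|_{B^s_r},\qquad \mu\int_0^T\|z\|_{B^{s+2}}\,dt\le C\|z_0\|_{B^s}.
\end{equation}
\end{theorem}

\subsubsection{Global well-posedness and dynamics}

\begin{theorem}[Global existence and dynamics]\label{T2}
Let $L\ge1$, and assume \eqref{ratio} with $\mu>0$. If $z_0$ is admissible and
\begin{equation}\label{small}
\cA(z_0)+\frac{\cM(z_0)}{\mu L}\le\e_0,
\end{equation}
then the solution is global and \eqref{stab} holds with $T=\infty$. Moreover, for $0\le s\le s'\le S$ and $t>0$,
\begin{equation}\label{decay}
\|z(t)\|_{B^{s'}}\le C(\mu t)^{-\frac{s'-s}2}e^{-c\mu t/L^2}\|z_0\|_{B^s}.
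\end{equation}
\end{theorem}

\begin{corollary}[Size of the box]\label{C}
Let $L\geq1$, $0<\mu\le1$ and $\alpha>\frac12$, and let $z_0\in H^3$ be divergence free. There are $\e_1(\kappa,S)>0$ and $\e_2(\kappa,S,\alpha)>0$ with the following properties.
\begin{enumerate}
\item Theorem \ref{T2} applies if $\cN(z_0)\le\e_1\min\{1,\mu L^{1/2}\log^2(eL)\}$. In particular, it applies if $\cN(z_0)\le c\,\e_1$ and
\[
L\ge\mu^{-2}\log^{-4}(e/\mu).
\]
In these cases, for integers $0\le m\le S$,
\begin{equation}\label{Hm}
\sup_{t\ge0}\|\na^mz(t)\|_{L^2}\le C\big(\cN(z_0)+\|\langle x\rangle\na^mz_0\|_{L^2}\big).
\end{equation}
\item Theorem \ref{T2} applies if $\cN_\alpha(z_0)\le\e_2\min\{1,\mu L\}$. In particular, it applies if $\cN_\alpha(z_0)\le\e_2$ and $L\ge\mu^{-1}$.
\item Suppose $z_0$ has compact support in $\R^3$ and $\cN_\alpha(z_0)\le\e_2$. As $L\to\infty$, the solutions on $Q_L$ converge in $C_{\rm loc}([0,\infty);H^2_{\rm loc})$. The limit is the unique solution of \eqref{MHD} in $L^\infty(0,\infty;H^3(\R^3))$ with $\na p\in L^\infty_tL^2$.
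\end{enumerate}
\end{corollary}

\begin{remark}
(1). Part (1) covers all the data of \cite[Theorem 1.2]{XZ}, up to the value of the smallness constant. With their regularity index $N_*$, take $S=N_*+2$. Then \eqref{Hm} bounds their unweighted energy $\mathcal E(t)$ by $C\mathcal E^w(0)$ for all time.

(2). For the same data, Theorem \ref{T1} and Lemma \ref{data} below extend the existence time $\log L$ to $cL/\cN(z_0)$, without the condition $L\ge e^{1/\mu}$. We propagate the norms $B^s_r$, not the characteristic weights and fluxes of \cite{XZ}.

(3). Part (3) gives whole-space solutions for every fixed ratio $\nu/\eta$, with smallness independent of $\mu$. This should be compared with \cite{WZ1,JRZ}.
\end{remark}

\subsubsection{Optimality}

\begin{theorem}[Norm inflation below the thresholds]\label{T3}
There is a pair $\zeta$ of divergence-free fields in $C_c^\infty((-1,1)^3)$ with the following property. For each $G\ge1$ there are $\delta,\tau_*>0$, depending only on $G$ and $\kappa$, such that for all $L\ge1$ and all $\nu,\eta$ satisfying \eqref{ratio}:
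\begin{enumerate}
\item If $0<\e\le\delta$ and $\mu L\le\delta\e$, then the solution with data $\e\zeta$ satisfies $\cA(z(t))>G\e$ at some time $t\le2\tau_*L/\e$ of its lifespan.
\item If $\e>0$ and $\mu L^{1/2}\log^2(eL)\le\delta\e$, then there are smooth data $z_0\ne0$ with $\cN(z_0)\le\e$ whose solution satisfies $\sup_t\|z(t)\|_{B^1}\ge G\|z_0\|_{B^1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus both thresholds in Corollary \ref{C}, and the time scale in Theorem \ref{T1}, are optimal for the estimate \eqref{stab}. By (1), no further localization of the data improves $L\sim\mu^{-1}$. We do not claim that singularities form in smaller boxes; global regularity there is not decided here.
\end{remark}

\noindent{\bf Notations:} We write $f\lesssim g$ for $f\le Cg$, where $C$ does not depend on $L,\mu,T$ or the frequency. The Leray projection is $\PP$. For functions of $a\in\T_L$, $\|\cdot\|_1$ is the $L^1(\T_L)$ norm.

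\section{Main A Priori Estimates and Proof of Theorem \ref{T1}}

We use the classical local theory; see \cite{ST,Schm,CKS}. Divergence-free data in $H^3(Q_L)$ have a unique maximal solution $z\in C([0,T^*);H^3)$. If $T^*<\infty$, then $\int_0^{T^*}\|\na z\|_{L^\infty}dt=\infty$.

\subsection{Ansatz for the method of continuity}

Define $q>1$ by $q^6=1+\frac1{4\kappa}$, and put $\la_j=q^j$. Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[q,\infty)$. Let $\Delta_j$ have symbol $\chi(|\xi|/\la_{j+1})-\chi(|\xi|/\la_j)$. This symbol is supported in $\la_j\le|\xi|\le q^2\la_j\le2\la_j$.

Nonzero frequencies on $Q_L$ have length at least $\pi/L$, so all indices may be restricted to $\la_j\ge1/L$. Each $\Delta_j$ overlaps boundedly many $P_n$, and conversely. Hence \eqref{X} gives $\|f\|_{B^s_r}\sim\|(\la_j^s\|\Delta_jf\|_X)_j\|_{\ell^r}$.

Let $w(s)=(1+s^2)^{-1}$. For a constant $\gamma=\gamma(\kappa)\in(0,1]$, fixed in Lemma \ref{loc}, set
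\[
\theta_j=\gamma\min\{1,\la_j\},\qquad \beta_j=\la_j\max\{1,\la_j\}^{1/2},\qquad
[f]_j(a)=\Big(\theta_j\int_{\T_L^2\times\R}w\big(\theta_j(x_3-a)\big)^2|f|^2dx\Big)^{1/2}.
\]
The function $[f]_j$ is $2L$-periodic. For a solution with admissible data, define
\begin{gather*}
z_{\pm,j}=\Delta_jz_\pm,\qquad u_{\pm,j}=\sum_{\la_k\le\la_j/8}z_{\pm,k},\qquad N_\pm=\PP\big((z_\mp-\bar z_\mp)\cdot\na z_\pm\big),\\
R_{\pm,j}=\Delta_jN_\pm-u_{\mp,j}\cdot\na z_{\pm,j},\qquad
\rho_{\pm,j}=[z_{\pm,j}]_j,\qquad F_{\pm,j}=\theta_j[u_{\mp,j}\otimes z_{\pm,j}]_j+[R_{\pm,j}]_j .
\end{gather*}
With $\rho_j=\rho_{+,j}+\rho_{-,j}$ and $F_j=F_{+,j}+F_{-,j}$, put
\[
E_j(t)=\|\rho_j(0)\|_1+\int_0^t\|F_j\|_1\,dt',\qquad \Theta(t)=\sum_j\sigma_jE_j(t).
\]
We treat two choices of $\sigma_j$ together:
\[
\text{(I)}\ \ T<\infty,\ \ \sigma_j=\Big(1+\frac TL\Big)\beta_j(1+\la_j);\qquad\quad
\text{(II)}\ \ T=\infty,\ \mu>0,\ \ \sigma_j=\beta_j(1+\la_j)+\frac{\beta_j}{\mu L\la_j}.
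\]
We assume $\Theta(0)\le\delta_0$, where $\delta_0(\kappa,S)$ is small. The ansatz is
\begin{equation}\label{ansatz}
\Theta(t)\le2\delta_0,
\end{equation}
and we shall improve the constant $2$ to $\frac32$.

\subsection{Preliminary estimates}

The weight satisfies
\begin{equation}\label{w}
|w'|\le w,\qquad w(s)\le2(1+|s-s'|^2)\,w(s').
\end{equation}
Consequently,
\begin{equation}\label{slow}
[f]_j(a+y)\le2(1+\theta_j^2y^2)\,[f]_j(a).
\end{equation}

\begin{lemma}\label{loc}
One can choose $\gamma$ so that the following holds. If $f$ has spectrum in $|\xi|\le10\la_j$, then
\begin{gather}
[\na f]_j\lesssim\la_j[f]_j,\qquad \|f\|_{L^2(\Sigma_a)}\lesssim[f]_j(a),\qquad \|f\|_{L^\infty(\Sigma_a)}\lesssim\beta_j[f]_j(a),\label{bern}\\
\big\|[f]_j\big\|_1\sim\|f\|_X.\label{equiv}
\end{gather}
If $f$ has spectrum in $\la_j\le|\xi|\le q^2\la_j$, then
\begin{equation}\label{thin}
[\Delta f+\la_j^2f]_j\le\frac{\la_j^2}{2\kappa}\,[f]_j .
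\end{equation}
\end{lemma}

The proof is given in the Appendix. By \eqref{equiv},
\begin{equation}\label{Th0}
\Theta(0)\sim(1+T/L)\cA(z_0)\ \text{ in case (I)},\qquad \Theta(0)\sim\cA(z_0)+\frac{\cM(z_0)}{\mu L}\ \text{ in case (II)}.
\end{equation}

Next, let $K$ be the $2L$-periodic function with $K(a)=1-\frac a{2L}$ on $(0,2L)$. Then $0\le K\le1$, and $K'$ is the Dirac mass at $0$ minus $\frac1{2L}$.

\begin{lemma}[Interaction potential]\label{pot}
Let $f_\pm$ be Lipschitz on $[0,t]\times\T_L$, let $c_\pm\in\R$, and put $g_\pm=(\p_t+c_\pm\p_a)f_\pm$. Then $J=\iint K(a-a')f_+(a)f_-(a')\,da\,da'$ satisfies
\begin{equation}\label{J}
\frac{dJ}{dt}=-(c_--c_+)\Big(\int f_+f_--\frac1{2L}\int f_+\int f_-\Big)+\iint K(a-a')\big(g_+(a)f_-(a')+f_+(a)g_-(a')\big).
\end{equation}
Suppose moreover that $f_\pm\ge0$, $c_--c_+\ge1$ and $g_\pm\le h_\pm$ with $h_\pm\ge0$. Put $M_\pm=\|f_\pm(0)\|_1+\int_0^t\|h_\pm\|_1$. Then
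\begin{equation}\label{coll}
\int_0^t\!\!\int f_+f_-\le2M_+M_-+\frac1{2L}\int_0^t\|f_+\|_1\|f_-\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $J$ and integrate by parts in $a$ and in $a'$. The transport terms give $(c_+-c_-)\iint K'(a-a')f_+(a)f_-(a')$, which proves \eqref{J}. For \eqref{coll}, integrate \eqref{J} in time. Then use $0\le K\le1$, $J(t)\ge0$ and $\|f_\pm(t')\|_1\le M_\pm$ for $t'\le t$.
\end{proof}

\subsection{Energy estimates for the frequency blocks}

Set
\[
I_{kl}(t)=\int_{\T_L}(\rho_{+,k}\rho_{-,l}+\rho_{-,k}\rho_{+,l})\,da .
\]

\begin{proposition}\label{lin}
For $t<T^*$,
\begin{equation}\label{block}
\sup_{t'\le t}\|\rho_j(t')\|_1\le E_j(t),\qquad \mu\la_j^2\int_0^t\|\rho_j\|_1\,dt'\le2E_j(t).
\end{equation}
For $k\le l$,
\begin{equation}\label{bil}
\int_0^tI_{kl}\,dt'\lesssim\Big(1+\frac1L\min\Big\{t,\frac1{\mu\la_l^2}\Big\}\Big)E_k(t)E_l(t).
\end{equation}
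\end{proposition}

\begin{proof}
{\bf Step 1. The local energy inequality.} Apply $\Delta_j\PP$ to \eqref{MHD}:
\[
\big(\p_t+(\mp e_3+\bar z_\mp)\cdot\na\big)z_{\pm,j}+u_{\mp,j}\cdot\na z_{\pm,j}=\mu_1\Delta z_{\pm,j}+\mu_2\Delta z_{\mp,j}-R_{\pm,j}.
\]
Multiply by $\theta_jW^2z_{\pm,j}$, where $W=w(\theta_j(x_3-a))$, and integrate over $\T_L^2\times\R$.

The first term gives $\frac12(\p_t+c_\pm\p_a)\rho_{\pm,j}^2$, with $c_\pm=\mp1+\bar z_\mp^3$. Admissibility gives $c_--c_+\ge1$.

Since $\dive u_{\mp,j}=0$ and $|\p_3W|\le\theta_jW$, the second term is bounded in absolute value by
\[
\theta_j^2\int W^2|u_{\mp,j}||z_{\pm,j}|^2\le\theta_j[u_{\mp,j}\otimes z_{\pm,j}]_j\,\rho_{\pm,j}.
\]
In the viscous terms we do not integrate by parts, but use \eqref{thin}. Dividing by $\rho_{\pm,j}$, we obtain
\begin{equation}\label{rho}
(\p_t+c_\pm\p_a)\rho_{\pm,j}+\mu_1\Big(1-\frac1{2\kappa}\Big)\la_j^2\rho_{\pm,j}\le|\mu_2|\Big(1+\frac1{2\kappa}\Big)\la_j^2\rho_{\mp,j}+F_{\pm,j}.
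\end{equation}
This holds almost everywhere. Indeed, $\rho_{\pm,j}$ is Lipschitz and nonnegative, so its gradient vanishes almost everywhere on its zero set.

{\bf Step 2. Damping.} We have $\mu_1-|\mu_2|=\mu$ and $\mu_1+|\mu_2|\le\kappa\mu$. Adding the two inequalities \eqref{rho} and integrating in $a$ therefore gives
\[
\frac d{dt}\|\rho_j\|_1+\frac\mu2\la_j^2\|\rho_j\|_1\le\|F_j\|_1 .
\]
This proves \eqref{block}.

{\bf Step 3. Collisions.} By \eqref{block}, the right side of \eqref{rho} has $L^1([0,t]\times\T_L)$ norm at most $CE_j(t)$. Apply \eqref{coll} to the pairs $(\rho_{+,k},\rho_{-,l})$ and $(\rho_{+,l},\rho_{-,k})$. By \eqref{block} again,
\[
\int_0^t\|\rho_k\|_1\|\rho_l\|_1\,dt'\le E_k(t)E_l(t)\min\{t,2/(\mu\la_l^2)\}.
\]
This proves \eqref{bil}.
\end{proof}

\subsection{Estimates on the nonlinear terms}

\begin{proposition}\label{nonlin}
At each time,
\begin{equation}\label{NL}
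\|F_j\|_1+\frac{\|\Delta_jN_\pm\|_X}{1+\la_j}\lesssim\sum_{\la_l\ge\la_j/8}\frac{\la_j}{\la_l}\sum_{k\le l}\beta_k\big(\min\{1,\la_l\}+\la_k\big)I_{kl}.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we consider the sign $+$. The fields $u_{-,j}\otimes z_{+,j}$ and $R_{+,j}$ have spectrum in $|\xi|\le3\la_j$. By \eqref{equiv}, it suffices to estimate them in $X$. Applying \eqref{bern} on each slab gives
\begin{equation}\label{prod}
\|z_{-,k}\otimes\na^mz_{+,l}\|_X\lesssim\la_l^m\min\{\beta_k,\beta_l\}\,I_{kl},\qquad m=0,1 .
\end{equation}

{\bf Step 1. The transport term.} By \eqref{prod},
\[
\theta_j\|u_{-,j}\otimes z_{+,j}\|_X+\frac{\|u_{-,j}\cdot\na z_{+,j}\|_X}{1+\la_j}\lesssim\min\{1,\la_j\}\sum_{k\le j}\beta_kI_{kj}.
\]
This is bounded by the terms with $l=j$ in \eqref{NL}. It remains to estimate $R_{+,j}$. Since $\PP z_+=z_+$, the frequency supports give
\[
R_{+,j}=\sum_{\la_k\le\la_j/8}\ \sum_{\la_j/4\le\la_l\le4\la_j}[\Delta_j\PP,\,z_{-,k}\cdot\na]z_{+,l}
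+\sum_{\la_k>\la_j/8}\ \sum_l\Delta_j\PP(z_{-,k}\cdot\na z_{+,l}).
\]
The kernel of $\Delta_j\PP$ is $\mathcal K_j(y)=\la_j^3\mathcal K(\la_jy)$, where $\mathcal K$ is a Schwartz function.

{\bf Step 2. The commutators.} Each term of the first sum equals
\[
\int\mathcal K_j(y)\big((z_{-,k}(x-y)-z_{-,k}(x))\cdot\na\big)z_{+,l}(x-y)\,dy .
\]
By the mean value formula and \eqref{bern}, its $X$ norm is at most
\[
C\la_k\beta_k\la_l\int|\mathcal K_j(y)||y|\int_0^1\!\!\int_{\T_L}\rho_{-,k}(a-sy_3)\,\rho_{+,l}(a-y_3)\,da\,ds\,dy .
\]
Since $\theta_k\le\la_j$, \eqref{slow} bounds the inner integral by $2(1+\la_j^2|y|^2)I_{kl}$. As $\la_l\sim\la_j$, the term is $\lesssim\la_k\beta_kI_{kl}$. Here $k\le l$, so this is allowed in \eqref{NL}.

{\bf Step 3. The remaining terms.} Let $\la_k>\la_j/8$.

If $\la_l\le\la_k/8$, the term vanishes unless $\la_k\le3\la_j$. In that case \eqref{X} and \eqref{prod} bound it by $C\la_l\beta_lI_{kl}$.

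If $\la_l>\la_k/8$, the term vanishes unless $\la_l\le18\la_k$, so that $\la_l\sim\la_k$. Write it as $\Delta_j\PP\dive(z_{+,l}\otimes z_{-,k})$. Its $X$ norm is then $\lesssim\la_j\min\{\beta_k,\beta_l\}I_{kl}$.

In both cases, rename the larger index $l$ and the smaller one $k$. The bound becomes $C(\la_j/\la_l)\la_k\beta_kI_{kl}$ with $\la_l\ge\la_j/8$. This proves \eqref{NL}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proposition}\label{close}
In either case (I) or (II), suppose that $z_0$ is admissible and $\Theta(0)\le\delta_0$. Then the solution exists for all finite $t\le T$ and satisfies \eqref{stab}. In addition,
\begin{equation}\label{Nest}
\int_0^T\|N_\pm\|_{B^s}\,dt\lesssim\|z_0\|_{B^s}+\|z_0\|_{B^{s+1}},\qquad 0\le s\le S-1 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. Continuity of $\Theta$.} We have $\|\rho_j\|_{L^2(\T_L)}\lesssim\|\Delta_jz\|_{L^2}\lesssim\la_j^{-3}\|z\|_{H^3}$. Thus \eqref{NL} gives $\|F_j\|_1\le C(L)\la_j^{-3}\|z\|_{H^3}^2$. It follows that $E_j(t)=O(\la_j^{-3})$, locally uniformly on $[0,T^*)$. Since $\sigma_j=O(\la_j^{5/2})$ as $j\to\infty$, the function $\Theta$ is finite and continuous. The constants in this step are not used again.

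{\bf Step 2. The basic inequality.} For $k\le l$ we have $\min\{1,\la_l\}+\la_k\le\min\{1+\la_k,2\la_l\}$. Hence, in both cases and for $t\le T$,
\[
\beta_k\big(\min\{1,\la_l\}+\la_k\big)\Big(1+\frac1L\min\Big\{t,\frac1{\mu\la_l^2}\Big\}\Big)\le2\sigma_k .
\]
Integrating \eqref{NL} and using \eqref{bil}, we find
\begin{equation}\label{master}
E_j(t)+\frac1{1+\la_j}\int_0^t\|\Delta_jN_\pm\|_X\,dt'\le E_j(0)+C\,\Theta(t)\sum_{\la_l\ge\la_j/8}\frac{\la_j}{\la_l}E_l(t).
\end{equation}
Let $(\omega_j)$ be positive and nondecreasing, with $\omega_j\la_j^{-S}$ nonincreasing. Then $\omega_j\le8^S\omega_l$ whenever $\la_l\ge\la_j/8$. Young's inequality for sequences gives
\begin{equation}\label{young}
\|(\omega_jE_j(t))\|_{\ell^r}\le\|(\omega_jE_j(0))\|_{\ell^r}+C_1\Theta(t)\,\|(\omega_jE_j(t))\|_{\ell^r},
\end{equation}
with $C_1=C_1(\kappa,S)$. We fix $\delta_0=1/(8C_1)$.

{\bf Step 3. Improvement of the ansatz.} Take $\omega_j=\sigma_j$ and $r=1$ in \eqref{young}. Under \eqref{ansatz} we get $\Theta(t)\le\delta_0+4C_1\delta_0^2=\frac32\delta_0$. By continuity, \eqref{ansatz} holds for all $t\le T$ with $t<T^*$. By \eqref{bern}, \eqref{slow} and \eqref{block},
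\[
\|\na z(t)\|_{L^\infty}\lesssim\sum_j\la_j\beta_j\sup_a\rho_j(t,a)\lesssim\sum_j\la_j\beta_j\|\rho_j(t)\|_1\lesssim\delta_0 .
\]
So the solution does not break down at any finite time $t\le T$.

{\bf Step 4. The estimates.} Take $\omega_j=\min\{\la_j,M\}^s$. By Step 1, the norms in \eqref{young} are finite, so its last term can be absorbed. Letting $M\to\infty$ gives
\[
\|(\la_j^sE_j(t))\|_{\ell^r}\lesssim\|z_0\|_{B^s_r}.
\]
Together with \eqref{block} and \eqref{equiv}, this proves \eqref{stab}. Finally, multiply \eqref{master} by $\la_j^s(1+\la_j)$ and sum over $j$ to get \eqref{Nest}.
\end{proof}

Theorem \ref{T1} follows from \eqref{Th0} and case (I) of Proposition \ref{close}. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Global existence and decay}

By \eqref{Th0}, case (II) of Proposition \ref{close} gives global existence and \eqref{stab}. In particular, the left side of \eqref{small}, evaluated at $z(t)$, stays below $C\e_0$. After decreasing $\e_0$, Proposition \ref{close} therefore applies from every initial time, with the same constants.

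Let $d=\frac{s'-s}2\in[0,1]$. We have $\|z(t)\|_{B^{s'}}\lesssim\|z(t')\|_{B^{s'}}$ for all $t'\le t$. Averaging in $t'$ and using H\"older's inequality,
\[
\|z(t)\|_{B^{s'}}\lesssim\frac1t\int_0^t\|z\|_{B^s}^{1-d}\|z\|_{B^{s+2}}^d\,dt'\lesssim(\mu t)^{-d}\|z_0\|_{B^s}.
\]
Larger values of $s'-s$ follow by repeating this on at most $S$ equal subintervals of $[0,t]$.

Since $\|z\|_{B^s}\lesssim L^2\|z\|_{B^{s+2}}$, the same averaging gives $\|z(t)\|_{B^s}\lesssim L^2(\mu t)^{-1}\|z_0\|_{B^s}$. Thus the $B^s$ norm is halved over every interval of length $CL^2/\mu$. Use this exponential decay on $[0,t/2]$ and the preceding estimate on $[t/2,t]$. This proves \eqref{decay}. \qed

\subsection{Proof of Corollary \ref{C}}

The following lemma is proved in the Appendix.

\begin{lemma}\label{data}
For $L\ge1$ and $\alpha>\frac12$,
\[
\cA(f)\lesssim\cN(f),\qquad \cM(f)\lesssim\frac{L^{1/2}}{\log^2(eL)}\,\cN(f),\qquad \cA(f)+\cM(f)\le C_\alpha\,\cN_\alpha(f).
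\]
For integers $1\le m\le S$, we have $\|f\|_{B^m_2}\lesssim\|f\|_{B^1}+\|\langle x\rangle\na^mf\|_{L^2}$.
\end{lemma}

Since $|\bar z_\pm|\le\|z_0\|_{L^2}$, the data in (1) and (2) are admissible. Lemma \ref{data} gives \eqref{small} for them.

If $L\ge\max\{1,\mu^{-2}\log^{-4}(e/\mu)\}$, then $L\gtrsim1/\mu$, and so $\log(eL)\gtrsim\log(e/\mu)$. Hence $\mu L^{1/2}\log^2(eL)\gtrsim1$, which gives the second assertion of (1).

For $m=0$, \eqref{Hm} follows from the energy identity. For $m\ge1$, it follows from $\|\na^mz\|_{L^2}\lesssim\|z\|_{B^m_2}$, from \eqref{stab}, and from Lemma \ref{data}.

In (3), part (2) applies for all large $L$. The argument for \eqref{Hm} bounds the solutions in $L^\infty(0,\infty;H^3(Q_L))$, uniformly in $L$. The equation then bounds $\p_tz$ and $\na p$ in $L^\infty_tL^2(Q_L)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}([0,\infty);H^2_{\rm loc})$ to a solution on $\R^3$ with the same bounds. Such solutions are Lipschitz in $x$, so the $L^2$ estimate for differences shows that they are unique. Hence the whole family converges. \qed

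\section{Proof of Theorem \ref{T3}}

We take $S=3$. Let $(r,\varphi)$ be polar coordinates for $x_h$. Fix a nonzero smooth radial function $\psi$ with compact support in $\{r<1\}$. Define
\[
V=\psi(r)(-x_2,x_1),\qquad \vartheta(\tau)=\psi'(r)\cos\big(\varphi-\tau\psi(r)\big).
\]
Then $\dive_hV=0$, $\p_\tau\vartheta+V\cdot\na_h\vartheta=0$ and $\vartheta(0)=\p_1\psi$. Differentiating in $r$ shows that
\begin{equation}\label{grow}
\|\na_h\vartheta(\tau)\|_{L^2(\R^2)}\ge c\tau-C .
\end{equation}

\subsection{Localized data}

Take $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$, and set
\[
\zeta_-=\phi(x_3)\,(V,0),\qquad \zeta_+=\big(-\phi'(x_3)\psi,\ 0,\ \phi(x_3)\p_1\psi\big).
\]
These fields are divergence free and have mean zero. Let $z$ be the solution with data $\e\zeta$, and put
\[
U_\pm(t,x_h)=\frac1\e\int_{-L}^Lz_\pm\,dx_3 .
\]
By \eqref{X}, $\|\na_hU_+\|_{L^2(\T_L^2)}\le C_*\cA(z)/\e$ for an absolute constant $C_*$. Using \eqref{grow}, fix $\tau_*$ with $\|\na_h\vartheta(\tau_*)\|_{L^2}\ge C_*G+1$. Let $T=2\tau_*L/\e$.

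Suppose that $\cA(z(t))\le G\e$ for all $t\le T$ in the lifespan. We derive a contradiction for small $\delta$. In this subsection, implicit constants may depend on $G$ and $\kappa$, but not on $\delta,\e,\mu,L$.

{\bf Step 1. Bounds up to time $T$.} Assume $G\delta\le\e_0/2$. Case (I) of Proposition \ref{close} can then be applied on consecutive intervals of length $\e_0L/(2G\e)$. At most $1+4\tau_*G/\e_0$ of them cover $[0,T]$. In particular, the solution exists on $[0,T]$.

By Lemma \ref{data} applied to $\zeta$, the norms $\|\zeta\|_{B^s}$, $0\le s\le2$, are bounded uniformly in $L$. Let $Y^m=L^1_{x_3}H^m_{x_h}$. For $f$ of mean zero, $\|f\|_{Y^m}\lesssim\|f\|_{B^0}+\|f\|_{B^m}$. Put
\[
H_\pm=(\p_t\mp\p_3)z_\pm=-N_\pm+\mu_1\Delta z_\pm+\mu_2\Delta z_\mp .
\]
Then \eqref{stab} and \eqref{Nest} give
\begin{equation}\label{Y}
\sup_{t\le T}\|z\|_{Y^2}+\int_0^T\|H_\pm\|_{Y^1}\,dt\lesssim\e,\qquad \sup_{t\le T}\|U_\pm\|_{H^2}\lesssim1 .
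\end{equation}

{\bf Step 2. The averaged equation.} Let
\[
J(t,x_h)=\iint K(a-a')\,z_+(t,x_h,a)\otimes z_-(t,x_h,a')\,da\,da' .
\]
Apply the identity \eqref{J} to each component, with $c_\pm=\mp1$. It gives
\begin{equation}\label{avg}
\int_{-L}^Lz_+\otimes z_-\,dx_3=\frac{\e^2}{2L}U_+\otimes U_--\frac12\p_tJ+\frac12J_1,
\end{equation}
where $J_1=\iint K\,(H_+\otimes z_-+z_+\otimes H_-)$. On $\T_L^2$, multiplication by an $H^2$ function is bounded on $H^1$ and $H^2$, uniformly in $L\ge1$. So \eqref{Y} yields
\[
\sup_{t\le T}\|J\|_{H^2}+\int_0^T\|J_1\|_{H^1}\,dt\lesssim\e^2 .
\]
Integrate \eqref{MHD} in $x_3$ and insert \eqref{avg}. The result is
\begin{equation}\label{U}
\p_t(U_\pm-\Gamma_\pm)+\frac\e{2L}\PP(U_\mp\cdot\na U_\pm)=g_\pm ,
\end{equation}
where
\[
\Gamma_+=\frac1{2\e}\PP\dive_hJ,\qquad g_+=-\frac1{2\e}\PP\dive_hJ_1+\mu_1\Delta U_++\mu_2\Delta U_- .
\]
The fields $\Gamma_-$ and $g_-$ are defined in the same way, using the transposes of $J$ and $J_1$. Since $\e\le\delta$ and $\mu T\le2\tau_*\delta$,
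\begin{equation}\label{err}
\sup_{t\le T}\|\Gamma_\pm\|_{H^1}+\int_0^T\|g_\pm\|_{L^2}\,dt\lesssim\delta .
\end{equation}

{\bf Step 3. Comparison with the planar flow.} The fields $U^0_-=(V,0)$ and $U^0_+=(0,0,\vartheta(\frac{\e t}{2L}))$ solve \eqref{U} with $\Gamma=g=0$. They agree with $U_\pm$ at $t=0$. The divergence-free fields $D_\pm=U_\pm-\Gamma_\pm-U_\pm^0$ satisfy $D_\pm(0)=-\Gamma_\pm(0)$ and
\[
\p_tD_\pm+\frac\e{2L}\PP\big(U_\mp\cdot\na(D_\pm+\Gamma_\pm)+(D_\mp+\Gamma_\mp)\cdot\na U^0_\pm\big)=g_\pm .
\]
On $[0,T]$ we have $\|U\|_{L^\infty}+\|\na U^0\|_{L^\infty}\lesssim1$. The $L^2$ energy estimate therefore gives
\[
\frac d{dt}\|D\|_{L^2}\lesssim\frac\e L\big(\|D\|_{L^2}+\|\Gamma\|_{H^1}\big)+\|g\|_{L^2}.
\]
By Gronwall's inequality and \eqref{err}, $\|(U-U^0)(T)\|_{L^2}\lesssim\delta$. Interpolation with the $H^2$ bound in \eqref{Y} gives $\|\na(U-U^0)(T)\|_{L^2}\lesssim\delta^{1/2}$. Hence
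\[
C_*G\ge\|\na_hU_+(T)\|_{L^2}\ge C_*G+1-C\delta^{1/2},
\]
which is false for small $\delta$. This proves (1).

\subsection{Data on the scale of the box}

The field $v^0=(V,\vartheta)$ solves the Euler equations and does not depend on $x_3$. Let $A>0$. Let $v^*$ be the $x_3$-independent solution of the Navier--Stokes equations on $Q_1$ with data $v^0(0)$ and viscosity $\nu^*=\nu/(AL)$. It is global and smooth, because it consists of a planar flow and a passive scalar. Then
\[
b\equiv e_3,\qquad z_\pm=v=A\,v^*(At/L,\,x_h/L)
\]
solves the MHD system on $Q_L$.

Directly from the definitions,
\[
\cN(z_0)\le CAL^{3/2}\log^2(eL),\qquad \|z_0\|_{B^1}\le CAL,\qquad \|z(L\tau/A)\|_{B^1}\ge cAL\,\|\na v^*(\tau)\|_{L^2(\T_1^2)} .
\]
Choose $A=c\,\e L^{-3/2}\log^{-2}(eL)$, so that $\cN(z_0)\le\e$. The hypothesis of (2) then gives $\nu^*\le C\kappa\delta$.

The difference $D=v^*-v^0$ solves
\[
\p_\tau D+\PP(v^*\cdot\na D+D\cdot\na v^0)-\nu^*\Delta D=\nu^*\Delta v^0,\qquad D(0)=0 .
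\]
Therefore $\|D(\tau)\|_{L^2}\le C(\tau)\nu^*$. An integration by parts gives
\[
\|\na v^0\|_{L^2}^2\le\|\na v^0\|_{L^2}\|\na v^*\|_{L^2}+\|\Delta v^0\|_{L^2}\|D\|_{L^2}.
\]
With \eqref{grow}, this yields $\|\na v^*(\tau)\|_{L^2}\ge c\tau-C-C(\tau)\kappa\delta$. Choose $\tau$ large in terms of $G$, and then $\delta$ small. This proves (2). \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{loc}}

Drop the index $j$, and write $W_a(x_3)=w(\theta(x_3-a))$. Recall that $\theta\le\gamma\la$ and $\la L\ge1$.

{\bf Step 1. Proof of \eqref{bern}.} We have $f=\Phi_\la*f$, where $\Phi$ is a fixed Schwartz function and $\Phi_\la=\la^3\Phi(\la\,\cdot)$. Minkowski's inequality and \eqref{slow} give $[\na f]\lesssim\la[f]$.

Let $g(x_3)=\|f(\cdot,x_3)\|_{L^2(\T_L^2)}$ and $k(y)=\la(1+\la|y|)^{-6}$. Since $\la L\ge1$, the horizontal periodization of $\Phi_\la(\cdot,y)$ has $L^1$ norm $\lesssim k(y)$ and $L^\infty$ norm $\lesssim\la^2k(y)$. By Young's inequality in $x_h$,
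\begin{equation}\label{gk}
g(x_3)+\la^{-1}\|f(\cdot,x_3)\|_{L^\infty(\T_L^2)}\lesssim(k*g)(x_3).
\end{equation}
Now $k(y)\le\la\,w(\theta y)^2$, so the Cauchy--Schwarz inequality gives $(k*g)(x_3)\lesssim(\la/\theta)^{1/2}[f](x_3)$. Also $\la/\theta\sim\max\{1,\la\}$. Together with \eqref{slow}, this proves the $L^\infty$ bound, and the $L^2$ bound when $\la\le1$. When $\la\ge1$, the $L^2$ bound follows from the definition of $[f]$.

{\bf Step 2. Proof of \eqref{equiv}.} The lower bound follows from \eqref{bern}. For $\la\ge1$, the upper bound follows by integrating
\[
[f](a)\lesssim\sum_{i\in\mathbb Z}w(\gamma i)\|f\|_{L^2(\Sigma_{a+i})}.
\]
For $\la\le1$, use \eqref{gk}, Minkowski's inequality and \eqref{w}:
\[
[f](a)\lesssim\theta^{1/2}\int_\R\|W_a\,k(\cdot-y)\|_{L^2(\R)}\,g(y)\,dy\lesssim\la\int_\R W_a(y)g(y)\,dy .
\]
The integral of the right side over $a\in\T_L$ is $\lesssim\|g\|_1\le\|f\|_X$.

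{\bf Step 3. Proof of \eqref{thin}.} Take a smooth cutoff $0\le\tilde\chi\le1$, equal to $1$ on $1\le|\xi|\le q^2$ and supported in $q^{-1}\le|\xi|\le q^3$. Let $h(\xi)=(1-|\xi|^2)\tilde\chi(\xi)$, and let $\check h$ be its kernel. Then $|h|\le q^6-1=\frac1{4\kappa}$, and $\Delta f+\la^2f=\la^2h(D/\la)f$.

By Plancherel's theorem on $\T_L^2\times\R$,
\[
\|h(D/\la)(W_af)\|_{L^2}\le\tfrac1{4\kappa}\|W_af\|_{L^2}.
\]
By \eqref{w}, $|W_a(x_3)-W_a(x_3-y_3)|\le2\theta|y|(1+\theta^2|y|^2)W_a(x_3-y_3)$. Hence
\[
\big\|W_a\,h(D/\la)f-h(D/\la)(W_af)\big\|_{L^2}\le2\gamma\Big(\int|y|(1+|y|^2)|\check h(y)|\,dy\Big)\|W_af\|_{L^2}.
\]
Choose $\gamma$ so that the last constant is at most $\frac1{4\kappa}$. Adding the two estimates proves \eqref{thin}. \qed

\subsection{Proof of Lemma \ref{data}}

Let $d(x_3)=\operatorname{dist}(x_3,2L\mathbb Z)$ and $\varpi=e+d$. The weight $\varpi$ is periodic and Lipschitz, and $\varpi\lesssim\langle x\rangle$ on $Q_L$.

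Let $\Omega$ be one of the weights $\varpi^{\alpha'}$ with $\alpha'\geq0$, $\log^2\varpi$ or $\varpi\log^2\varpi$. Each varies by a bounded factor on a slab. So if $f$ is supported where $x_3\in E$, the Cauchy--Schwarz inequality in $a$ gives
\begin{equation}\label{CS}
\|f\|_X\lesssim\|\Omega^{-1}\|_{L^2(E+[-1,1])}\|\Omega f\|_{L^2},
\end{equation}
where $E+[-1,1]$ is taken in $\T_L$.

{\bf Step 1. High frequencies.} For $n\ge0$, \eqref{CS} gives
\[
\|P_nf\|_X\lesssim2^{-3n}\|\na^3f\|_X\lesssim2^{-3n}\cN(f),
\]
and likewise $\|P_nf\|_X\le C_\alpha2^{-3n}\cN_\alpha(f)$. Moreover, with $g=\na^mf$,
\[
2^{nm}\|P_nf\|_X\lesssim\|\varpi P_ng\|_{L^2}\lesssim\|P_n(\varpi g)\|_{L^2}+2^{-n}\|g\|_{L^2}.
\]
Summing the squares over $n\ge0$ proves the last assertion of the lemma, since the blocks $n<0$ are controlled by $\|f\|_{B^1}$.

{\bf Step 2. Low frequencies, the norm $\cN$.} Let $\ell=2^{-n}\ge1$. Then $P_nf=0$ unless $\ell\lesssim L$. Put $\Lambda(\ell)=\ell^{1/2}\log^{-2}(e\ell)$.

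Let $\phi_\ell$ be a cutoff in $x_3$, equal to $1$ where $d\le\ell$ and to $0$ where $d\ge2\ell$, with $|\phi_\ell'|\lesssim1/\ell$. By \eqref{CS},
\[
\|1_{d\le2\ell}f\|_X\lesssim\Lambda(\ell)\cN(f),\qquad \|1_{d\ge\ell}\na f\|_X\lesssim\ell^{-1}\Lambda(\ell)\cN(f).
\]
Therefore
\[
\|P_nf\|_X\lesssim\|\phi_\ell f\|_X+\ell\,\big\|\na\big((1-\phi_\ell)f\big)\big\|_X\lesssim\Lambda(\ell)\cN(f).
\]
Over dyadic $1\le\ell\lesssim L$, we have $\sum\Lambda(\ell)/\ell\lesssim1$ and $\sum\Lambda(\ell)\lesssim\Lambda(L)$. With Step 1, this proves the first two bounds.

{\bf Step 3. Low frequencies, the norm $\cN_\alpha$.} Choose $p\in(1,2)$ with $\frac2p-1<\alpha-\frac12$. H\"older's inequality in $x_h$ and then in $x_3$ gives $\|f\|_{L^1_{x_3}L^p_{x_h}}\le C_\alpha\cN_\alpha(f)$. For $n<0$ and $\la=2^n$, Young's inequality in $x_h$ gives, as in \eqref{gk},
\[
\|P_nf\|_{L^2(\Sigma_a)}\lesssim\la^{\frac2p-1}\int_\R k(a-y)\|f(\cdot,y)\|_{L^p(\T_L^2)}\,dy .
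\]
Integrating in $a$, we get $\|P_nf\|_X\le C_\alpha2^{n(\frac2p-1)}\cN_\alpha(f)$. This is summable over $n<0$, which completes the proof. \qed

\end{document}
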